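\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Iteration of Cox rings of normal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and Moraga bounded the length of the iteration of Cox rings of a klt singularity, or of a Fano type variety, in terms of its dimension $n$. We prove an explicit bound without the klt and Fano hypotheses. The first $k$ steps of the iteration determine a finite cover $X_k$. If the iteration has not yet stabilized and the holomorphic Euler characteristic of $X_k$ is non-zero, then $k<5\log_9(n+h)+17$. Here $h$ is a Hodge-theoretic invariant of $X_k$ which vanishes for rational singularities. The dependence on $n$ is optimal up to an additive constant. For threefold singularities, finite generation of the class group forces the Euler characteristic to be positive, and we obtain a uniform bound for log canonical threefolds. In dimension four, the hypothesis on the Euler characteristic cannot be dropped. Finally, we show that boundedness fails for log Fano surfaces in every positive characteristic.
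\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal variety with finitely generated class group has a Cox ring, which collects the sections of all its divisor classes~\cite{ADHL15}. When the class group has torsion, this ring need not be factorial, and one can pass to the Cox ring of its spectrum. Repeating the construction gives the \emph{iteration of Cox rings} $\Cox^{(k)}$. It was first studied for torus actions of complexity one~\cite{ABHW18,HW18}, and Braun proved that it terminates for Fano type varieties~\cite{Bra19}. Our starting point is the following theorem of Braun and Moraga. The case $X=Z$ is that of a klt singularity.

\begin{introthm}[Cf.~{\cite[Theorem 3 and \S 4.3]{BM21}}]\label{intro:BM}
Let $X\to Z$ be a projective contraction with $\dim X=n$, let $z\in Z$ be a closed point, and let $(X,\Delta)$ be of Fano type over $Z$. The iteration $\Cox^{(k)}(X/Z,\Delta;z)$ stabilizes after a number of steps that is bounded in terms of $n$.
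\end{introthm}

The proof relies on the finiteness of the regional fundamental group~\cite{Bra21} and on its Jordan property~\cite{BFMS22}. The bound is expressed through a Jordan constant whose value is not determined there. This method does not extend beyond the klt setting, since even rational singularities can have infinite local fundamental group~\cite{KK14}.

In this article, we let $(X,\Delta)$ be an arbitrary normal pair over $\cc$ and work over the Henselization of $Z$ at $z$. The $k$-th iteration exists as soon as the preceding class groups are finitely generated. We denote its class group by $\Cl^{(k)}$, so the iteration stabilizes exactly when $\Cl^{(k)}=0$. As in~\cite{Bra19,BM21}, dividing out the torus action gives a finite solvable cover $X_k$ of $X$. Let $E$ be the reduced fiber over $z$ in a log resolution of $X_k$, and set
\[
h^i(X_k):=\dim H^i(E,\oo_E),\qquad
h(X_k):=\sum_{i>0}h^i(X_k),\qquad
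\chi(X_k):=\chi(E,\oo_E).
\]
If $Z$ is a point, then $h^i(X_k)$ counts the holomorphic $i$-forms on a resolution. Our main result bounds the iteration in terms of these numbers and the dimension.

\begin{introthm}\label{intro:main}
Let $X\to Z$ be a projective contraction with $\dim X=n$, let $z\in Z$ be a closed point, and let $(X,\Delta)$ be any pair. Assume that $\Cox^{(k)}(X/Z,\Delta;z)$ exists and that $\Cl^{(k)}\neq 0$.
\begin{enumerate}
\item If $\chi(X_k)\neq 0$, then $k<5\log_9\big(n+h(X_k)\big)+17$.
\item If $h^i(X_k)=0$ for all odd $i$, then $k<5\log_9\big(n+\log_2(1+h(X_k))\big)+17$.
\end{enumerate}
\end{introthm}

The case $h(X_k)=0$ contains Theorem~\ref{intro:BM}, with a bound that is optimal up to an additive constant.

\begin{introthm}\label{intro:rational}
Assume that $\Cox^{(k)}(X/Z,\Delta;z)$ exists for some $k\geq 5\log_9n+17$. Then $\Cl^{(k)}=0$, and this ring is factorial, in each of the following cases:
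\begin{enumerate}
\item $X=Z$ and $X_k$ is a rational singularity,
\item $Z$ is a point and a resolution of $X_k$ has no non-zero holomorphic forms of positive degree, or
\item $(X,\Delta)$ is of Fano type over $Z$.
\end{enumerate}
For every $n\geq 2$, there is an $n$-dimensional quotient singularity whose iteration needs more than $5\log_9n-3$ steps to stabilize.
\end{introthm}

For threefold singularities, no hypothesis is needed other than the one required to continue the iteration. We write $p_g$ for the geometric genus.

\begin{introthm}\label{intro:threefold}
Let $(X,\Delta;x)$ be a normal threefold singularity. Assume that $\Cox^{(k)}(X,\Delta;x)$ exists and that $\Cl^{(k)}$ is finitely generated and non-zero. Then
\[
k<5\log_9\big(3+\log_2(1+p_g(X_k))\big)+17.
\]
If $(X,\Delta)$ is log canonical, then $k\leq 20$.
\end{introthm}

One may ask whether the condition $\chi(X_k)\neq0$ can be removed in every dimension. It cannot.

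\begin{introthm}\label{intro:fourfold}
For every $k$, there is an isolated normal fourfold singularity $(X;x)$ such that all iterations exist, $\Cl^{(k)}\neq0$, and $h(X_j)=p_g(X_j)=1$ for every $j$.
\end{introthm}

One may also ask whether characteristic zero is needed. In characteristic $p$, cyclic covers attached to torsion divisor classes of a strongly $F$-regular singularity are controlled by the $F$-signature~\cite{CR22}, whereas towers of $\mu_p$-covers that include roots of units can be infinite~\cite{Via26}. We show that the dimension does not bound the iteration of Cox rings.

\begin{introthm}\label{intro:charp}
Let $\kappa$ be an algebraically closed field of characteristic $p>0$. The quasi-homogeneous threefold hypersurfaces
\[
R_k:=\kappa[x,y,z,t]\big/\big(t^{p^k}-xyz-(x^{p+1}+y^{p+1})^p\big)
\]
are strongly $F$-regular. For $k\geq1$, we have $\Cl(R_k)\cong(\zz/p)^2$ and $\Cox(R_k)\cong R_{k-1}$. Moreover, $R_k$ is the Cox ring of a two-dimensional klt log Fano pair, whose iteration therefore needs exactly $k+1$ steps to stabilize.
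\end{introthm}

Theorem~\ref{intro:main} follows from a bound on the derived length of finite solvable groups of automorphisms (Theorem~\ref{thm:groups}). The closest earlier results concern $\ell$-groups. Building on~\cite{Hau19}, Koll\'ar and Zhuang bounded the rank of abelian $\ell$-groups acting on projective manifolds with $\chi\neq0$ and on rational singularities~\cite{KZ24}. We use their estimate and their passage to strata. For non-abelian $\ell$-groups acting on projective manifolds with a Chern number of small $\ell$-adic valuation, Haution constructs faithful representations of controlled degree~\cite{Hau26}. For $\chi=1$, this gives a derived length at most linear in $n$. To reach a logarithmic bound for all solvable groups, we bound every character degree of every metabelian $\ell$-section, and then apply theorems of Isaacs--Passman~\cite{IP65} and Newman~\cite{New72}. The coefficient $5\log_9$ comes from Newman's bound for linear groups.

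We do not determine the best additive constant in Theorem~\ref{intro:rational}. We also leave open whether the uniform bound of Theorem~\ref{intro:threefold} extends to log canonical fourfolds.

\subsection*{Structure of the paper}
Section~\ref{sec:prel} sets up the iteration and the invariants $h^i$. Section~\ref{sec:groups} bounds the derived length of solvable group actions, and Section~\ref{sec:bounded} applies this bound to Cox rings. Section~\ref{sec:ex} contains the examples and the proofs of the theorems above.

\section{Preliminaries}\label{sec:prel}

Except in Subsection~\ref{subsec:charp}, varieties are quasi-projective over $\cc$. A \emph{pair} $(X,\Delta)$ is a normal variety of dimension $n\geq1$ with a $\qq$-divisor whose coefficients lie in $[0,1)$. We do not require $K_X+\Delta$ to be $\qq$-Cartier. We write $G^{(i)}$ for the derived series of a group and $\dl(G)$ for its derived length. The letter $\ell$ denotes a prime, and $v_\ell$ is the $\ell$-adic valuation with $v_\ell(\ell)=1$.

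\subsection{The iteration and its finite covers}
This subsection relates the iteration to the derived series of the regional fundamental group. The relation is due to~\cite{Bra19} and~\cite[\S4]{BM21}. We give a proof that uses neither the klt condition nor finite generation of the rings.

Let $V$ be a connected regular noetherian Deligne--Mumford stack over $\cc$ such that $\oo(V)^*$ is divisible. For a finitely generated abelian group $M$, set $D(M):=\Spec\cc[M]$. Kummer theory, applied to the cyclic factors of $M$, gives an exact sequence
\[
0\to\operatorname{Ext}^1(M,\oo(V)^*)\to H^1(V,D(M))\to\operatorname{Hom}(M,\Pic V)\to0.
\]
The first term vanishes. Hence, each finitely generated subgroup $M\leqslant\Pic V$ determines a $D(M)$-torsor $V_M=\Spec_V\bigoplus_{L\in M}L$, unique up to isomorphism. If $\Pic V$ is finitely generated, we call $\widehat V:=V_{\Pic V}$ the \emph{universal torsor}.

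\begin{lemma}\label{lem:torsors}
Let $V$ and $M\leqslant\Pic V$ be as above.
\begin{enumerate}
\item The torsion subgroup of $\Pic V$ is dual to the abelianization of $\pi_1^{\text{\'et}}(V)$. If it equals $M$, then $V_M$ is the maximal connected abelian \'etale cover of $V$.
\item If $M$ is free, then $V_M$ is connected, $\oo(V_M)^*=\oo(V)^*$, and $\Pic V_M=\Pic V/M$. If moreover $\Pic V$ is finitely generated, then $\widehat{V_M}\cong\widehat V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $H^1(V,\mu_m)=\Pic(V)[m]$. For the second, $V_M$ is obtained by repeatedly removing the zero section from a line bundle. This gives the exact sequence
\[
0\to\oo(V)^*\to\oo(V_M)^*\to M\to\Pic V\to\Pic V_M\to0.
\]
Finally, $\widehat V\to V_M$ is a $D(\Pic V/M)$-torsor whose graded piece of degree $L+M$ is the pull-back of $L$. So it is the universal torsor.
\end{proof}

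Let $X\to Z$ be a projective contraction, let $z\in Z$ be a closed point, and let $(X,\Delta)$ be a pair. Set $A:=\oo^h_{Z,z}$ and $X^h:=X\times_Z\Spec A$. For each component $\Delta_i$ of $\Delta$, let $m_i$ be the largest integer such that $1-1/m_i$ is at most its coefficient. Consider the open subset of $X^h$ on which $X^h$ and the support of $\Delta$ are regular. Let $U_0$ be its root stack of order $m_i$ along $\Delta_i$. Then $\Pic U_0$ is the class group of the pair in the sense of~\cite[\S3.1]{BM21}.

\begin{definition}
If $U_k$ is defined and $\Pic U_k$ is finitely generated, we set $U_{k+1}:=\widehat{U_k}$. The next proposition shows that $\oo(U_k)^*$ is divisible, so this is unambiguous. If $U_k$ is defined, we say that the \emph{$k$-th iteration exists}, and we set
\[
\Cox^{(k)}(X/Z,\Delta;z):=\oo(U_k),\qquad \Cl^{(k)}:=\Pic U_k.
\]
If $\Cl^{(k)}=0$, then $U_{k+1}=U_k$ and $\oo(U_k)$ is factorial. For $X=Z$, we omit $Z$ from the notation.
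\end{definition}

When these rings are finitely generated over $A$, each $U_k$ with $k\geq 1$ is an open subset of $\Spec\oo(U_k)$ whose complement has codimension at least two. We then recover the iteration of~\cite[\S4.1]{BM21} over a Henselian base.

Set $\pi:=\pi_1^{\text{\'et}}(U_0)$, and let $\pi^{(k)}$ be its closed derived series. If $G_k:=\pi/\pi^{(k)}$ is finite, we denote by $V_k\to U_0$ the corresponding cover, and by $X_k$ the normalization of $X^h$ in the function field of $V_k$. The group $G_k$ acts faithfully on $X_k$ with quotient $X^h$.

\begin{proposition}\label{prop:covers}
Assume that the $k$-th iteration exists. Then $G_k$ is finite, $\oo(U_k)^*$ is divisible, and the following statements hold:
\begin{enumerate}
\item $\Cl^{(k)}$ is finitely generated if and only if $\Cl(X_k)$ is,
\item if $\Cl^{(k)}\neq0$, then $\dl(G_k)=k$, and
\item if $\pi^{(k)}\neq\pi^{(k+1)}$, then $\Cl^{(k)}\neq0$.
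\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $G_k$ is finite, $\oo(V_k)=\oo(X_k)$ is a domain which is finite over $A$. So it is Henselian local with residue field $\cc$, and its unit group is divisible.

We show by induction that $G_k$ is finite and $U_k\cong(V_k)_{M_k}$, where $M_0=0$ and, for $k\geq 1$, the group $M_k$ is free and equals the image of $\Pic V_{k-1}$. Assume this for $k$, and assume that $\Pic U_k$ is finitely generated. By Lemma~\ref{lem:torsors}, $\Pic V_k$ is finitely generated and $U_{k+1}=\widehat{V_k}$. Write $\Pic V_k=T\oplus F$ with $T$ finite and $F$ free. Then $(V_k)_T=V_{k+1}$, and $U_{k+1}$ is the pull-back of $(V_k)_F$ to $V_{k+1}$. The map $\Pic V_k\to\Pic V_{k+1}$ kills $T$. Taking norms shows that it is injective on $F$. This completes the induction.

By Lemma~\ref{lem:torsors}, we get $\oo(U_k)^*=\oo(V_k)^*$ and $\Cl^{(k)}=\Pic V_k/M_k$. Statement (1) follows because $V_k$ and $X_k$ share a dense open subset. If $k\geq1$ and $V_k=V_{k-1}$, then $M_k=\Pic V_k$, which proves (2). The torsion of $\Pic V_k$ injects into $\Cl^{(k)}$, which proves (3).
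\end{proof}

The scheme $X_k$ and its $G_k$-action descend to an \'etale neighborhood of $z$. We use this to treat $X_k$ as a variety.

\subsection{Cohomology of the central fiber}
Here we define the numbers $h^i$ and compute them for finite quotients.

A \emph{variety over $(Z,z)$} is a normal variety $X$ with a projective surjective morphism to $Z$ whose fiber over $z$ is connected. A projective resolution $Y\to X$ is \emph{good} if the reduced fiber $E$ of $g\colon Y\to Z$ over $z$ is a simple normal crossing divisor, or if $Z$ is a point, in which case $E=Y$. We set
\[
h^i(X):=\dim H^i(E,\oo_E),\qquad h(X):=\sum_{i>0}h^i(X),\qquad\chi(X):=\chi(E,\oo_E).
\]
Note that $h^0(X)=1$. If $X\to Z$ is finite, we also set $p_g(X):=\dim_\cc(R^{n-1}g_*\oo_Y)_z$.

\begin{lemma}\label{lem:model}
Let $\bar Y\to X$ be a projective birational morphism with $\bar Y$ klt. Assume that its reduced fiber $\bar E$ over $z$ is a $\qq$-Cartier divisor and that $(\bar Y,\bar E)$ is log canonical. Then $H^i(\bar E,\oo_{\bar E})\cong H^i(E,\oo_E)$ for every good resolution $Y$ of $X$. In particular, $h^i(X)$ is well defined.
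\end{lemma}

\begin{proof}
Any two models are dominated by a good resolution, so we may assume that there is a morphism $\mu\colon Y\to\bar Y$. For small $\epsilon>0$, we have $E=\lceil\epsilon\mu^*\bar E\rceil$. Thus $R^i\mu_*\omega_Y(E)=0$ for $i>0$, by Kawamata--Viehweg vanishing. Since $(\bar Y,\bar E)$ is log canonical, and klt away from $\bar E$, we have $\mu_*\omega_Y(E)=\oo_{\bar Y}(K_{\bar Y}+\bar E)$. This sheaf is Cohen--Macaulay by~\cite[Corollary 5.25]{KM98}. Grothendieck duality now gives $R\mu_*\oo_Y(-E)=\oo_{\bar Y}(-\bar E)$. As $\bar Y$ has rational singularities, we conclude that $R\mu_*\oo_E=\oo_{\bar E}$.
\end{proof}

When $Z$ is a point, $h^i(X)$ is well defined by the birational invariance of $H^i(Y,\oo_Y)$.

\begin{lemma}\label{lem:quotient}
Let a finite group $K$ act on $X$ over $Z$, and let $Y$ be an equivariant good resolution. Then $h^i(X/K)=\dim H^i(E,\oo_E)^K$.
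\end{lemma}

\begin{proof}
If $Z$ is a point, this holds because $Y/K$ has rational singularities. Otherwise, $Y/K$ is $\qq$-factorial and klt, and $(Y/K,E/K)$ is log canonical by~\cite[Proposition 5.20]{KM98}. So Lemma~\ref{lem:model} applies.
\end{proof}

The next lemma is standard; see~\cite{Ste83} and~\cite[\S6]{BF84}.

\begin{lemma}\label{lem:steenbrink}
The maps $H^i(E,\cc)\to H^i(E,\oo_E)$ and $(R^ig_*\oo_Y)_z\to H^i(E,\oo_E)$ are surjective. If $(R^1g_*\oo_Y)_z=0$, then $\Cl(X^h)$ is finitely generated.
\end{lemma}

\begin{proof}
The first map is the projection onto $\operatorname{Gr}^0_F$ of the mixed Hodge structure. In the analytic topology, it factors through $(R^ig_*\cc)_z\to(R^ig_*\oo_Y)_z$, so the second map is onto as well. If $(R^1g_*\oo_Y)_z=0$, then GAGA and the exponential sequence embed $\Pic Y^h$ into $H^2(E,\zz)$. The group $\Cl(X^h)$ is a quotient of $\Pic Y^h$.
\end{proof}

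\subsection{Finite groups}
We list the results on finite groups that will be used. For real $r\geq1$, set
\[
\sigma(r):=\lfloor5\log_9(r/8)+8\rfloor.
\]
Since $5\log_94>3$, we have
\begin{equation}\label{eq:sigma}
\sigma(r)+3\leq\sigma(4r).
\end{equation}

\begin{theorem}\label{thm:facts}
The following statements hold for finite groups.
\begin{enumerate}
\item A solvable completely reducible linear group of degree $r$ has derived length at most $\sigma(r)$ {\rm(\cite[Theorem C]{New72}; see also~\cite[\S2]{Gla})}.
\item If all irreducible character degrees of an $\ell$-group divide $\ell^e$, then it has an abelian subgroup of index dividing $\ell^{4e}$ {\rm\cite{IP65}}.
\item A group with an abelian subgroup of index $i$ has a characteristic abelian subgroup of index at most $i^2$ {\rm\cite{CD89}}.
\item A group of automorphisms of $Q$ which preserves a series of normal subgroups of $Q$ of length $s$, and acts trivially on its factors, is nilpotent of class less than $s$ {\rm(Kaloujnine; see~\cite[\S III.2]{Hup67})}.
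\item A nilpotent group $Q$ with $Q^{(i)}\neq1$ has class at least $2^i$ {\rm\cite[Satz III.2.12]{Hup67}}.
\item Let an abelian $\ell$-group act on a smooth projective scheme $W$ of pure dimension $n$. Then it has a subgroup of index $\ell^a$ with a fixed point, where $a\leq v_\ell(\chi(W,\oo_W))+n/(\ell-1)$ {\rm\cite[Proposition 8]{KZ24}}.
\end{enumerate}
\end{theorem}

\section{Solvable group actions}\label{sec:groups}

The goal of this section is Theorem~\ref{thm:groups}. In Subsection~\ref{subsec:small}, we produce one representation of small degree for an $\ell$-group. In Subsection~\ref{subsec:abelian}, we deduce the existence of large abelian subgroups. In Subsection~\ref{subsec:derived}, we bound the derived length. Throughout, $X$ is an $n$-dimensional variety over $(Z,z)$, and groups act on $X$ over $Z$.

\subsection{Representations of small degree}\label{subsec:small}
We first reduce to the smooth projective case, following~\cite[\S5]{KZ24}.

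\begin{lemma}\label{lem:W}
Let an $\ell$-group $P$ act faithfully on $X$, and assume that $\chi(X)\neq0$. Then $P$ acts on a smooth projective scheme $W$ of pure dimension $n$ such that $v_\ell(\chi(W,\oo_W))\leq v_\ell(\chi(X))$ and no non-trivial element of $P$ fixes a component of $W$ pointwise.
\end{lemma}

\begin{proof}
Let $Y$ be an equivariant good resolution. If $Z$ is a point, take $W=Y$. Otherwise,
\[
\chi(X)=\sum_S(-1)^{\operatorname{codim}_YS-1}\chi(S,\oo_S),
\]
where $S$ runs over the closed strata of $E$. The contribution of some $P$-orbit of strata has valuation at most $v_\ell(\chi(X))$. Let $W$ be the disjoint union of the projective bundles $\pp(N_{S/Y}\oplus\oo_S)$ over this orbit. An element fixing one of these pointwise acts trivially on $S$ and on $N_{S/Y}$. Having finite order, it acts trivially on $Y$.
\end{proof}

\begin{proposition}\label{prop:small}
Let an $\ell$-group $P$ act faithfully on $X$, and assume that $\chi(X)\neq0$. Let $\gamma\in P$ be central of order $\ell$. Then $P$ has an irreducible representation of degree at most $\ell^{v_\ell(\chi(X))+3n}$ on which $\gamma$ acts non-trivially.
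\end{proposition}

\begin{proof}
Take $W$ as in Lemma~\ref{lem:W} and set $v:=v_\ell(\chi(W,\oo_W))$. Let $\ell^e$ be the least degree of an irreducible representation on which $\gamma$ is non-trivial. Then $\ell^e$ divides the dimension of every representation on which $\gamma$ acts by a scalar different from $1$. We will show that $e\leq v+3n$, so we may assume that $e>v$. The Lefschetz number
\[
L:=\sum_i(-1)^i\operatorname{tr}\big(\gamma\mid H^i(W,\oo_W)\big)\in\zz[\zeta_\ell]
\]
is congruent to $\chi(W,\oo_W)$ modulo $\ell^e$. Hence, $v_\ell(L)=v$.

Let $F$ be the union of the members of one $P$-orbit of components of $W^\gamma$. Its conormal bundle splits into $P$-equivariant eigenbundles $N_1,\dots,N_s$ of constant positive ranks, on which $\gamma$ acts by scalars $\lambda_1,\dots,\lambda_s\neq1$. By the choice of $W$, we have $s\geq1$. Let $x_{i\alpha}$ be the Chern roots of $N_i$, and set
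\[
\Phi_F(t_1,\dots,t_s):=\int_F\frac{\operatorname{td}(F)}{\prod_{i,\alpha}(1-t_i\exp x_{i\alpha})}.
\]
This is a rational function with poles only along $t_i=1$. The holomorphic Lefschetz formula~\cite[\S4]{AS68} states that $L=\sum_F\Phi_F(\lambda_1,\dots,\lambda_s)$.

By Riemann--Roch, the coefficient of $t^a$ in the expansion of $\Phi_F$ at the origin is
\[
\psi(a):=\chi\big(F,\operatorname{Sym}^{a_1}N_1\otimes\dots\otimes\operatorname{Sym}^{a_s}N_s\big),\qquad a\in\nn^s.
\]
This is the Euler characteristic of $\oo(a)$ on $\pp(N_1)\times_F\dots\times_F\pp(N_s)$, which has dimension $n-s$. So $\psi$ is a polynomial of degree at most $n-s$. We claim that
\begin{equation}\label{eq:psi}
v_\ell(\psi(a))\geq e-2n\quad\text{for all }a\in\nn^s.
\end{equation}
The element $\gamma$ acts by the scalar $\lambda^a$ on the cohomology groups defining $\psi(a)$. If $\lambda^a\neq1$, then $\ell^e$ divides $\psi(a)$. If $\lambda^a=1$, consider the polynomial
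\[
q(u):=\psi(a_1+1+\ell u,a_2,\dots,a_s).
\]
By the previous case, its values on $\nn$ are divisible by $\ell^e$. Thus $q(u)=\sum_{j<n}d_j\binom uj$ with $d_j\in\ell^e\zz$. Now $\psi(a)=q(-1/\ell)$, and $\binom{-1/\ell}{j}$ has valuation $-j-v_\ell(j!)\geq-2j$. This proves~\eqref{eq:psi}.

Write $\psi(a)=\sum_{|b|\leq n-s}c_b\prod_i\binom{a_i}{b_i}$. Each $c_b$ is an integral combination of values of $\psi$ on $\nn^s$, so $v_\ell(c_b)\geq e-2n$. Summing the series gives
\[
\Phi_F(t)=\sum_{|b|\leq n-s}c_b\prod_{i=1}^s\frac{t_i^{b_i}}{(1-t_i)^{b_i+1}}.
\]
We have $v_\ell(1-\lambda_i)=1/(\ell-1)\leq1$ and $\sum_i(b_i+1)\leq n$. Hence, $v_\ell(\Phi_F(\lambda))\geq e-3n$ for every $F$. We conclude that $v=v_\ell(L)\geq e-3n$.
\end{proof}

\subsection{Abelian subgroups of $\ell$-groups}\label{subsec:abelian}
We now apply Proposition~\ref{prop:small} to all the quotients of $X$ at once. A \emph{section} of a group is a quotient of one of its subgroups.

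\begin{definition}
Let $N\geq n$ be a real number. A finite group $H$ acting faithfully on $X$ is \emph{$N$-controlled} if $0<|\chi(X/K)|\leq2^{N-n}$ for every subgroup $K\leqslant H$.
\end{definition}

\begin{proposition}\label{prop:sections}
Let $H$ be $N$-controlled, and let $P$ be a section of $H$ which is an $\ell$-group.
\begin{enumerate}
\item If $P$ is elementary abelian, then its rank is at most $2N$.
\item If $\dl(P)=j\geq1$, then $P$ has an abelian subgroup of index at most $\ell^{12N(j-1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A section $H_1/K$ acts faithfully on $X/K$, and $v_\ell(\chi(X/K))\leq N-n$.

We prove (1). By Lemma~\ref{lem:W} and Theorem~\ref{thm:facts}(6), a subgroup of $P$ of index at most $\ell^N$ fixes a point of $W$. It acts faithfully on the tangent space there, so its rank is at most $n\leq N$.

Next, we prove (2) for $j=2$. By Theorem~\ref{thm:facts}(2), it suffices to show that every irreducible representation $\rho$ of $P$ has degree at most $\ell^{3N}$. Replacing $P$ by $P/\ker\rho$, we may assume that $\rho$ is faithful and $P\neq1$. Then the center of $P$ is cyclic, and its subgroup $\langle\gamma\rangle$ of order $\ell$ lies in every non-trivial normal subgroup. So Proposition~\ref{prop:small} gives some faithful irreducible representation of degree at most $\ell^{3N}$.

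It remains to recall that all faithful irreducible representations of a metabelian group have the same degree (cf.~\cite{Bas69}). Let $B$ be maximal among the abelian subgroups containing $P^{(1)}$. It is normal and equal to its own centralizer. Let $\theta$ be a character of $B$ occurring in a faithful irreducible representation, and let $I$ be its stabilizer in $P$. Since $I$ contains $P^{(1)}$, it is normal, so it fixes every conjugate of $\theta$. Hence, $[I,B]$ acts trivially, and $I=B$. By Clifford theory, the representation is induced from $\theta$ and has degree $[P:B]$.

Finally, let $j>2$. By induction, $P/P^{(j-1)}$ has an abelian subgroup of index at most $\ell^{12N(j-2)}$. Its preimage in $P$ is a metabelian section of $H$, so it has an abelian subgroup of index at most $\ell^{12N}$.
\end{proof}

\subsection{The derived length}\label{subsec:derived}
We need a version of Newman's bound for actions on non-abelian $\ell$-groups. As for reducible linear groups, we obtain it by cutting a composition series into blocks.

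\begin{lemma}\label{lem:blocks}
Let a finite solvable group $G$ act on an $\ell$-group $Q$ with $|Q|\leq\ell^m$, where $m\geq1$ is real.
\begin{enumerate}
\item For every integer $s\geq1$, the group $Q$ has a series of $G$-invariant normal subgroups of length at most $2s-1$, each factor of which is an irreducible $\mathbb F_\ell G$-module or has order at most $\ell^{m/s}$.
\item The group $G^{(\sigma(m)+3)}$ acts trivially on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal ascending series of $G$-invariant normal subgroups of $Q$. Its factors are central, so they are irreducible $\mathbb F_\ell G$-modules. Keep the terms $1$ and $Q$. For each $i=1,\dots,s-1$, also keep the last term of order at most $\ell^{im/s}$ and its successor, if there is one. At most $2s$ terms are kept. If two consecutive kept terms were not consecutive before, then their orders lie in a common interval $[\ell^{(i-1)m/s},\ell^{im/s}]$. This proves (1).

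We prove (2) by induction on $\lfloor m\rfloor$. Apply (1) with $s=4$. By Theorem~\ref{thm:facts}(1), $G^{(\sigma(m))}$ acts trivially on the irreducible factors. The other factors are trivial if $m<4$. If $m\geq4$, then $G^{(\sigma(m))}$ acts trivially on them by induction and~\eqref{eq:sigma}. The series has length at most $7$. By Theorem~\ref{thm:facts}(4) and (5), the image of $G^{(\sigma(m))}$ in $\operatorname{Aut}(Q)$ has derived length at most $3$.
\end{proof}

\begin{theorem}\label{thm:groups}
Let a finite solvable group $G$ act faithfully on an $n$-dimensional variety $X$ over $(Z,z)$. Assume one of the following:
\begin{enumerate}
\item $\chi(X)\neq0$, and $N:=n+h(X)$; or
\item $h^i(X)=0$ for all odd $i$, and $N:=n+\log_2(1+h(X))$.
\end{enumerate}
Then $\dl(G)\leq\sigma(2N)+12<5\log_9N+17$.
\end{theorem}

\begin{proof}
Set $H:=G^{(\sigma(2N))}$ and $h:=h(X)$. We first check that $H$ is $N$-controlled. Fix a $G$-equivariant good resolution. In case (1), the representation $\bigoplus_{i>0}H^i(E,\oo_E)$ of $G$ has degree $h\leq 2N$. So $H$ acts trivially on it, by Theorem~\ref{thm:facts}(1). Lemma~\ref{lem:quotient} gives $\chi(X/K)=\chi(X)$ for all $K\leqslant H$, and $0<|\chi(X)|\leq1+h\leq2^h$. In case (2), the same lemma gives $1\leq\chi(X/K)\leq1+h$.

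By Proposition~\ref{prop:sections}(1), every chief factor of $G$ inside $H$ has rank at most $2N$. By Theorem~\ref{thm:facts}(1), $H$ centralizes all these factors. Hence, $H$ is nilpotent. Let $P$ be a Sylow $\ell$-subgroup of $H$. It is normal in $G$, and it suffices to show that $j:=\dl(P)$ is at most $12$. We may assume that $j\geq2$.

By Proposition~\ref{prop:sections}(2) and Theorem~\ref{thm:facts}(3), $P$ has a characteristic abelian subgroup $B$ such that $Q:=P/B$ has order at most $\ell^{24N(j-1)}$. Apply Lemma~\ref{lem:blocks}(1) to the action of $G$ on $Q$, with $s=48(j-1)$. Each factor of the resulting series is a chief factor of $G$ inside $H$ or has order at most $\ell^{N/2}$. We have seen that $H$ centralizes the factors of the first kind. Those of the second kind are trivial if $N<2$. If $N\geq2$, then $H$ centralizes them by Lemma~\ref{lem:blocks}(2), because $\sigma(N/2)+3\leq\sigma(2N)$.

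Since $P\leqslant H$, the series is a central series of $Q$. So $Q$ has class less than $96(j-1)$. On the other hand, $Q^{(j-2)}\neq1$. Theorem~\ref{thm:facts}(5) now gives
\[
2^{j-2}<96(j-1),
\]
which forces $j\leq12$. Finally, $\sigma(2N)+12\leq5\log_9N+20-5\log_94<5\log_9N+17$.
\end{proof}

\section{Boundedness of the iteration}\label{sec:bounded}

Proposition~\ref{prop:covers} turns Theorem~\ref{thm:groups} into a bound for the iteration. In this section, we estimate the invariants of $X_k$ for Fano type morphisms and for threefold singularities.

In codimension one, the cover $X_k\to X^h$ ramifies only over the divisors $\Delta_i$, with indices dividing $m_i$. Suppose that $B\geq\Delta$ and that $(X,B)$ is klt or log canonical. Then the log pull-back $B_k$ of $B$ is effective, and $(X_k,B_k)$ is klt or log canonical, respectively~\cite[Proposition 5.20]{KM98}.

\subsection{Fano type morphisms}
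The only input needed here is a vanishing theorem.

\begin{proposition}\label{prop:fano}
If $(X,\Delta)$ is of Fano type over $Z$, then all iterations exist and $h(X_k)=0$ for every $k$.
\end{proposition}

\begin{proof}
Choose $B\geq\Delta$ such that $(X,B)$ is klt and $-(K_X+B)$ is ample over $Z$. If the $k$-th iteration exists, then $(X_k,B_k)$ has the same two properties. Let $Y\to X_k$ be a good resolution. By Kawamata--Viehweg vanishing and the rationality of klt singularities, $R^ig_*\oo_Y=0$ for $i>0$. By Lemma~\ref{lem:steenbrink}, $h(X_k)=0$ and $\Cl(X_k)$ is finitely generated. So the next iteration exists, by Proposition~\ref{prop:covers}(1).
\end{proof}

\subsection{Threefold singularities}
In this case, the central fiber is a surface, so only $h^1$ and $h^2$ have to be considered.

\begin{proposition}\label{prop:threefold}
Let $(X,\Delta;x)$ be a normal threefold singularity. Assume that the $k$-th iteration exists and that $\Cl^{(k)}$ is finitely generated. Then $h^1(X_k)=0$ and $h^2(X_k)\leq p_g(X_k)$. If $(X,\Delta)$ is log canonical, then $h^2(X_k)\leq1$.
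\end{proposition}

\begin{proof}
Let $f\colon Y\to X_k$ be a good resolution, and let $x_k\in X_k$ be the closed point. Suppose that $h^1(X_k)\neq0$. By Lemma~\ref{lem:steenbrink}, $H^1(E,\zz)\neq0$, so $E$ has connected cyclic \'etale covers of every degree. They extend to $Y$, because $Y$ is proper over a Henselian base. The morphism $f$ is an isomorphism over the complement of a subset of codimension at least two in $X_k$. By purity, we obtain connected cyclic \'etale covers of $V_k$ of every degree. This contradicts the finiteness of $G_{k+1}$ given by Proposition~\ref{prop:covers}. The inequality $h^2(X_k)\leq p_g(X_k)$ follows from Lemma~\ref{lem:steenbrink}.

Now assume that $(X,\Delta)$ is log canonical, and take $B=\Delta$. By Serre duality and Grauert--Riemenschneider vanishing,
\[
H^2(E,\oo_E)^\vee\cong H^0(E,\omega_E)\cong f_*\omega_Y(E)/f_*\omega_Y.
\]
Let $0\neq s\in f_*\omega_Y(E)\subseteq\omega_{X_k}$, and suppose that $s$ does not generate $\omega_{X_k}$. Then $\divv(s)+B_k$ is an effective $\qq$-Cartier divisor through $x_k$. Its pull-back has positive coefficient along each component of $E$. Since the discrepancies of $(X_k,B_k)$ are at least $-1$, the form $s$ has order greater than $-1$ along each such component. So $s\in f_*\omega_Y$.

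Thus the quotient above vanishes unless $\omega_{X_k}$ is free. In that case, any two sections have a non-trivial linear combination which is not a generator. So the quotient has dimension at most one.
\end{proof}

\section{Examples and proofs of the theorems}\label{sec:ex}

We give three families of examples. They show, in turn, that the growth in $n$ is optimal, that the condition $\chi\neq0$ is necessary, and that characteristic zero is necessary. We then prove the theorems of the introduction.

\subsection{Quotient singularities}
We use the wreath products that appear in the classical examples of solvable groups of large derived length~\cite{New72,Gla}.

\begin{proposition}\label{prop:lower}
For every $n\geq2$, there is an $n$-dimensional quotient singularity such that the least $k$ with $\Cl^{(k)}=0$ is greater than $5\log_9n-3$.
\end{proposition}

\begin{proof}
Choose $j\geq0$ with $2\cdot9^j\leq n<18\cdot9^j$. The affine group $\operatorname{AGL}_2(\mathbb F_3)$ is transitive on $9$ points and has derived length $5$. Let $\Gamma$ be its $j$-fold iterated wreath power, acting on $9^j$ points. Let $G$ be the wreath product of the binary octahedral group, which has derived length $4$, with $\Gamma$. Derived length is additive in wreath products of transitive groups~\cite[Corollary 1]{New72}. So
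\[
\dl(G)=5j+4>5\log_9n-5\log_918+4>5\log_9n-3.
\]
The group $G$ embeds in $\operatorname{SL}_{2\cdot9^j}(\cc)\leqslant\operatorname{SL}_n(\cc)$, so it contains no reflections. For $X=\cc^n/G$, purity gives $\pi=G$. All iterations exist by Proposition~\ref{prop:fano}, and $\Cl^{(k)}\neq0$ for $k<\dl(G)$ by Proposition~\ref{prop:covers}(3).
\end{proof}

\subsection{Fourfold singularities with vanishing Euler characteristic}
The geometric steps of the next construction follow the methods of Koll\'ar~\cite{Kol14} and Kapovich--Koll\'ar~\cite{KK14}. We make no claim about finite generation of the Cox rings in these examples.

\begin{proposition}\label{prop:fourfold}
For every finite group $G$, there is an isolated normal fourfold singularity $(X;x)$ with $\pi\cong G$ such that all iterations exist and, for every $j$,
\[
h^1(X_j)=h^2(X_j)=0,\qquad h^3(X_j)=p_g(X_j)=1.
\]
\end{proposition}

\begin{proof}
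\emph{Step 1: a simplicial complex.}
Take a finite connected two-dimensional complex with fundamental group $G$, and let $a$ be its Euler characteristic. The cellular chain complex of its universal cover shows that the rational second homology of that cover is $\qq[G]^a/\qq$. By the Hurewicz theorem, multiples of the $a$ generators of this module are represented by spheres. Attach $a$ three-cells along them. The universal cover of the new complex has the rational homology of $S^3$, with trivial $G$-action. Up to homotopy, we obtain a finite three-dimensional simplicial complex $C$ with $\pi_1(C)=G$, all of whose connected covers have the rational homology of $S^3$.

\emph{Step 2: a simple normal crossing divisor.}
Take a general hyperplane in $\pp^4$ for each vertex of $C$. In order of increasing dimension, blow up the strata that do not correspond to simplices of $C$, and pass to the strict transform of the divisor each time. Every such blow-up deletes one maximal simplex of the dual complex. Then blow up one general point on each component. We obtain a smooth projective fourfold $T$ and a simple normal crossing divisor $D=\sum D_i$ with dual complex $C$ and rational strata. Hence, $\pi_1(D)=G$. Moreover, a connected \'etale cover $D'$ of $D$ satisfies $H^i(D',\oo_{D'})\cong H^i(C',\cc)$, where $C'$ is the corresponding cover of $C$.

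Let $l_i\subset D_i$ be a line in the exceptional divisor of the point blown up on $D_i$. It meets no other component of $D$. Pull back a sufficiently ample divisor under these last blow-ups and subtract their exceptional divisors. This gives a divisor $L$ such that $L$ and $L+D$ are very ample, $L-K_T-D$ is ample, and $L\cdot l_i=1$ for all $i$.

\emph{Step 3: the singularity.}
Let $s$ be an equation of $D$, and let $u\in H^0(T,L+D)$ be general. In the total space of $\oo_T(-L)$, with tautological section $t$, set $Y:=\{s=tu\}$. Then $\{t=0\}\subset Y$ is a Cartier divisor, which we identify with $D$. Its normal bundle is $\oo_D(-L)$. Near $D$, the equation of $Y$ is $x_1\cdots x_r=tu$, where $u$ is a unit or a further coordinate. So $Y$ is a local complete intersection, smooth away from $D$ and in codimension two. These local models are toric, so $Y$ is klt and $(Y,D)$ is log canonical. Contracting the zero section and normalizing gives a projective morphism $Y\to X$ which contracts $D$ to a point $x$ and is an isomorphism elsewhere.

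The unit normal circle bundle of $D$ over $l_i$ is $S^3$. Hence, a small loop around $D_i$ is null-homotopic in every punctured neighborhood of $x$. Consequently, the normalization of $Y^h$ in any finite \'etale cover of $X^h\setminus\{x\}$ is \'etale over $Y^h$ in codimension one. By purity for regular local rings and for complete intersections of dimension at least three~\cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}, it is \'etale. We conclude that $\pi=\pi_1^{\text{\'et}}(Y^h)=\pi_1^{\text{\'et}}(D)=G$.

\emph{Step 4: the invariants.}
Each $X_j$ has a model $f\colon Y'\to X_j$ which is \'etale over $Y^h$, and whose exceptional divisor $D'$ is a connected \'etale cover of $D$. By Lemma~\ref{lem:model}, $h^i(X_j)=\dim H^i(C',\cc)$, which has the asserted values. For small $\epsilon>0$, the divisor $-D'-(K_{Y'}+(1-\epsilon)D')$ restricts on $D'$ to the pull-back of the ample class $(1-\epsilon)L-K_T-D$. Kawamata--Viehweg vanishing gives $R^if_*\oo_{Y'}(-D')=0$ for $i>0$. So $R^if_*\oo_{Y'}\cong H^i(D',\oo_{D'})$ for $i>0$. As $Y'$ has rational singularities, we get $p_g(X_j)=1$, and $\Cl(X_j)$ is finitely generated by Lemma~\ref{lem:steenbrink}. By Proposition~\ref{prop:covers}(1), all iterations exist.
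\end{proof}

\subsection{Positive characteristic}\label{subsec:charp}
Let $\kappa$ be algebraically closed of characteristic $p>0$. The varieties in this subsection have only constant units, so their Cox rings are unique up to isomorphism. Set
\[
f:=x^{p+1}+y^{p+1},\qquad g:=xyz+f^p,\qquad R_k:=\kappa[x,y,z,t]/(t^{p^k}-g).
\]
The polynomial $g$ is homogeneous of degree $d+2$ for the weights $(1,1,d)$, where $d:=p^2+p-2$. So $R_k$ is positively graded. It is a domain, since its equation is linear in $z$ with coprime coefficients. Note that $R_0$ is a polynomial ring.

\begin{proposition}\label{prop:charp}
For $k\geq1$, the ring $R_k$ is strongly $F$-regular, $\Cl(R_k)\cong(\zz/p)^2$, and $\Cox(R_k)\cong R_{k-1}$.
\end{proposition}

\begin{proof}
Write $R_{k-1}=\kappa[a,b,c,t]/(t^{p^{k-1}}-g(a,b,c))$. Grade it by $(\zz/p)^3/\langle(1,1,1)\rangle$, giving $a,b,c$ the three standard degrees and $t$ degree zero. The degree zero part is generated by $a^p,b^p,c^p,t$, and $abc$. The last generator is redundant, because $abc=t^{p^{k-1}}-f(a^p,b^p)$. Also, $t^{p^k}=g(a^p,b^p,c^p)$. So
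\[
(x,y,z,t)\mapsto(a^p,b^p,c^p,t)
\]
maps $R_k$ onto the degree zero part. Both rings are three-dimensional domains, so this is an isomorphism. By induction, $R_k$ is a direct summand of a polynomial ring. Hence, it is normal and strongly $F$-regular~\cite[Theorem 3.1]{HH89}.

We have $R_k/(x)=\kappa[y,z,t]/(t^{p^{k-1}}-y^{p+1})^p$, and the binomial is irreducible. So $\divv(x)=pD_1$ for a prime divisor $D_1$. In the same way, $\divv(y)=pD_2$, and $D_2\neq D_1$. The ring $R_k[1/xy]=\kappa[x^{\pm1},y^{\pm1},t]$ is factorial, and its units are the non-zero scalar multiples of the $x^iy^j$. Therefore, $\Cl(R_k)=(\zz/p)D_1\oplus(\zz/p)D_2$.

Every homogeneous element of $R_{k-1}$ has the form $\varphi a^ib^j$, with $0\leq i,j<p$ and $\varphi$ in the fraction field of $R_k$. By normality, such an expression lies in $R_{k-1}$ if and only if its $p$-th power $\varphi^px^iy^j$ lies in $R_k$. This means that $\divv(\varphi)+iD_1+jD_2\geq0$. Thus
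\[
R_{k-1}=\bigoplus_{0\leq i,j<p}R_k(iD_1+jD_2)\,a^ib^j,\qquad a^p=x,\quad b^p=y,
\]
which is the Cox ring of $R_k$.
\end{proof}

\begin{proposition}\label{prop:delpezzo}
Let $S:=\pp(1,1,d)$ and $C:=\{g=0\}\subset S$. Then $(S,(1-p^{-k})C)$ is a klt log Fano pair with Cox ring $R_k$.
\end{proposition}

\begin{proof}
Since $\deg g=d+2$, we have $C\sim-K_S$. So the anti-log-canonical class is $p^{-k}C$, which is ample. On the minimal resolution $\mathbb F_d$, the strict transform of $C$ is the section $z=-f^p/xy$. It meets the negative section transversally at two points. The log pull-back of $C$ is therefore the sum of these two sections, and $(S,C)$ is log canonical. As $S$ is klt, so is $(S,(1-p^{-k})C)$.

Every orbifold divisor class is uniquely of the form $\oo_S(m)+ip^{-k}C$ with $0\leq i<p^k$. Its sections are $t^i\kappa[x,y,z]_m$, where $t$ is the canonical section of $p^{-k}C$. Since $t^{p^k}=g$, the Cox ring is $R_k$.
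\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
By Proposition~\ref{prop:covers}, $G_k$ is a finite solvable group of derived length $k$. It acts faithfully on $X_k$ over $Z$. The fiber of $X_k$ over $z$ is connected, because $X_k$ is connected and proper over a Henselian base. So Theorem~\ref{thm:groups} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:rational}]
We have $h(X_k)=0$ in all three cases: by Lemma~\ref{lem:steenbrink} in case (1), by Hodge symmetry in case (2), and by Proposition~\ref{prop:fano} in case (3). Then $\chi(X_k)=1$, and Theorem~\ref{intro:main} gives $\Cl^{(k)}=0$. The last assertion is Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:threefold}]
Combine Proposition~\ref{prop:threefold} with Theorem~\ref{intro:main}(2). In the log canonical case, we get $k<5\log_94+17<21$.
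\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:fourfold}]
Apply Proposition~\ref{prop:fourfold} to a solvable group of derived length greater than $k$. Then $\Cl^{(k)}\neq0$ by Proposition~\ref{prop:covers}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:charp}]
By Propositions~\ref{prop:charp} and~\ref{prop:delpezzo}, the iterated Cox rings of $(S,(1-p^{-k})C)$ are $R_k,R_{k-1},\dots,R_0$. Only the last of these is factorial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHW18} I.~Arzhantsev, L.~Braun, J.~Hausen, and M.~Wrobel. Log terminal singularities, platonic tuples and iteration of Cox rings. \emph{Eur. J. Math.}, 4(1):242--312, 2018.

\bibitem{ADHL15} I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface. \emph{Cox rings}. Cambridge University Press, 2015.

\bibitem{AS68} M.~F. Atiyah and I.~M. Singer. The index of elliptic operators. III. \emph{Ann. of Math. (2)}, 87:546--604, 1968.

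\bibitem{Bas69} B.~G. Basmaji. Monomial representations and metabelian groups. \emph{Nagoya Math. J.}, 35:99--107, 1969.

\bibitem{BF84} J.~Bingener and H.~Flenner. Variation of the divisor class group. \emph{J. Reine Angew. Math.}, 351:20--41, 1984.

\bibitem{Bra19} L.~Braun. Gorensteinness and iteration of Cox rings for Fano type varieties. arXiv:1903.07996.

\bibitem{Bra21} L.~Braun. The local fundamental group of a Kawamata log terminal singularity is finite. \emph{Invent. Math.}, 226:845--896, 2021.

\bibitem{BFMS22} L.~Braun, S.~Filipazzi, J.~Moraga, and R.~Svaldi. The Jordan property for local fundamental groups. \emph{Geom. Topol.}, 26:283--319, 2022.

\bibitem{BM21} L.~Braun and J.~Moraga. Iteration of Cox rings of klt singularities. arXiv:2103.13524.

\bibitem{CR22} J.~Carvajal-Rojas. Finite torsors over strongly $F$-regular singularities. \emph{\'Epijournal G\'eom. Alg\'ebrique}, 6, 2022.

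\bibitem{CD89} A.~Chermak and A.~Delgado. A measuring argument for finite groups. \emph{Proc. Amer. Math. Soc.}, 107:907--914, 1989.

\bibitem{Gla} S.~P. Glasby. The shape of solvable groups with odd order. arXiv:1801.05536.

\bibitem{SGA2} A.~Grothendieck. \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968.

\bibitem{HW18} J.~Hausen and M.~Wrobel. On iteration of Cox rings. \emph{J. Pure Appl. Algebra}, 222(9):2737--2745, 2018.

\bibitem{Hau19} O.~Haution. Fixed point theorems involving numerical invariants. \emph{Compos. Math.}, 155:260--288, 2019.

\bibitem{Hau26} O.~Haution. Essential $p$-dimension and Chern numbers. arXiv:2608.08877.

\bibitem{HH89} M.~Hochster and C.~Huneke. Tight closure and strong $F$-regularity. \emph{M\'em. Soc. Math. France}, 38:119--133, 1989.

\bibitem{Hup67} B.~Huppert. \emph{Endliche Gruppen I}. Springer, 1967.

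\bibitem{IP65} I.~M. Isaacs and D.~S. Passman. A characterization of groups in terms of the degrees of their characters. \emph{Pacific J. Math.}, 15(3):877--903, 1965.

\bibitem{KK14} M.~Kapovich and J.~Koll\'ar. Fundamental groups of links of isolated singularities. \emph{J. Amer. Math. Soc.}, 27:929--952, 2014.

\bibitem{Kol14} J.~Koll\'ar. Simple normal crossing varieties with prescribed dual complex. \emph{Algebr. Geom.}, 1:57--68, 2014.

\bibitem{KM98} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{KZ24} J.~Koll\'ar and Z.~Zhuang. Essential dimension of isogenies. arXiv:2402.15362.

\bibitem{New72} M.~F. Newman. The soluble length of soluble linear groups. \emph{Math. Z.}, 127:59--70, 1972.

\bibitem{Ste83} J.~H.~M. Steenbrink. Mixed Hodge structures associated with isolated singularities. In \emph{Singularities, Part 2}, Proc. Sympos. Pure Math. 40, pages 513--536. Amer. Math. Soc., 1983.

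\bibitem{Via26} C.~Vial. Fundamental group schemes of globally $F$-regular varieties. arXiv:2607.26785.

\end{thebibliography}

\end{document}
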